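# Threshold Saturation for Protograph-Based Spatially Coupled Codes With Deterministic Edge Spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold saturation is proven for spatially coupled codes obtained from a protograph by a fixed, time-invariant edge spreading. Earlier proofs average over random edge offsets, and a general proof for structured codes has remained open. We replace this averaging by a combinatorial condition on the coupled protograph, which we call sparsity. For every protograph with binary linear component codes and every ordered family of binary memoryless symmetric (BMS) channels, the belief propagation (BP) threshold of increasingly sparse spreadings of its lifts tends to the maximum-a-posteriori (MAP) threshold of the uncoupled ensemble. Every protograph of large girth has an explicit sparse spreading. If the girth is logarithmic, almost every spreading of a sufficiently large constant memory is sparse. Hence any protograph saturates after an explicit pre-lifting. As a consequence, we obtain explicit regular coupled protographs that achieve capacity on all BMS channels in bit error probability.

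## I. Introduction

Spatially coupled low-density parity-check (LDPC) codes originate from the convolutional codes of [1]. Their BP thresholds were found in [2] to be much better than those of the underlying block codes. The explanation is threshold saturation: coupling raises the BP threshold to the MAP threshold of the uncoupled ensemble. For regular ensembles, this was proven on the erasure channel in [3], and saturation to the area threshold was proven on BMS channels in [4]. Potential functions led to shorter and more general proofs [5], [6], and the limiting threshold was identified with the MAP threshold for a large class of ensembles in [7]. Recent extensions include nonbinary codes [8] and MacKay–Neal codes [9].

These proofs concern randomized coupling. Each edge chooses its offset at random, so density evolution (DE) averages the messages over a window. The average forces neighboring positions to have similar message densities, and the proofs rely on this smoothness.

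Coupled codes are usually designed in another way [2], [11]. One starts from a protograph [10] and gives each edge a single offset. DE then contains no spatial average, and the densities may change abruptly along the chain. Saturation has been observed numerically for many such designs. A general and rigorous proof is listed as an open problem in the recent survey [12].

In this paper, we give such a proof. The main contributions are the following.

- We introduce a deterministic condition on an edge spreading, called sparsity. Every protograph of large girth has an explicit sparse spreading. For logarithmic girth, almost all spreadings of large constant memory are sparse (Theorem 1).

- We show that every sufficiently sparse spreading saturates, on all BMS channels (Theorem 2). Irregular degrees, parallel edges, punctured nodes and arbitrary linear component codes are allowed. The proof permits abrupt changes along the chain. It shows that they can stop the decoder only where three of them meet at one node, and that sparsity makes such nodes rare.

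- We identify the limit with the MAP threshold of the original, unlifted protograph. For unpunctured LDPC protographs with variable degrees at least three, DE reaches exactly zero error at a finite level of sparsity.

- We construct explicit regular coupled protographs that are capacity-achieving on all BMS channels (Corollary 2).

Several of our tools come from earlier work. Comparing a fixed point with its shift is the method of [5], [6], and Lemma 1(b) extends the entropy product inequality of [4] to general component codes. The route to the MAP threshold follows the strategy of [7] and uses the area theorem [14]. In place of the convexity used in [7], we combine symmetry with pinning [15] and a concentration argument in the spirit of [16]. The construction uses an eigenvalue estimate of Lück [17] and the graphs of Margulis [18].

## II. Protograph-Based Spatially Coupled Codes

In this section, we describe the uncoupled ensembles and their coupled versions. We then define sparse spreadings and construct them. Entropies are in nats, $h_2$ is the binary entropy function, and rates and capacities are in bits.

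### A. Protograph Ensembles

A *protograph* $G=(V,E)$ is a finite multigraph without loops in which each node $u$ carries a binary linear code $C_u$ of length at most $D$. Each edge at $u$ is attached to its own coordinate of $C_u$, called a *socket*. The remaining coordinates are *terminals*. An edge requires its two sockets to be equal, and only terminals are transmitted. In an LDPC protograph, a variable node is a repetition code with one terminal, or none if it is punctured. A check node is a single parity-check code without terminals.

A *lift* of degree $\nu$ replaces each node by $\nu$ copies and each edge by a perfect matching between the copies of its endpoints. The ensemble of $G$ consists of the lifts of degree $N$ with independent uniform matchings.

Let $Nh_G^N(W)$ be the average conditional entropy of a uniform codeword, including its sockets, when the terminals are observed through the BMS channel $W$. Write $\mathbf 0$ for the perfect channel and $\mathbf 1$ for the useless channel. We say that *MAP decoding succeeds on $W$* if
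$$h_G^N(W)-h_G^N(\mathbf 0)\to0\qquad(N\to\infty).$$
This means that the conditional entropy of the transmitted bits is $o(N)$.

### B. Edge Spreading

Orient the edges of $G$. An *edge spreading* of memory $m$ is a map $\tau:E\to\{0,\dots,m\}$. The coupled protograph $\hat G$ has nodes $(u,t)$ with $t\in\mathbb Z$. For each edge $e$ from $u$ to $v$ and each $t$, a copy of $e$ joins $(u,t)$ to $(v,t+\tau_e)$.

For an interval $I$, the terminated chain $G_I$ keeps the nodes with $t\in I$ and sets to zero every socket that has lost its partner. The coupled ensemble is the ensemble of $G_I$. Its loss in design rate is $O(m/|I|)$.

### C. Sparse Spreadings

**Definition 1.** A spreading is *$K$-sparse* if every subgraph $F$ of $\hat G$ that contains at most $K$ copies of each edge of $G$ can be made a forest by deleting at most $|E(F)|/K$ edges.

**Theorem 1.** For all $D$ and $K$ there is a $g_0$ such that the following holds for every protograph of girth $g\ge g_0$.

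(a) If the edges are $e_1,e_2,\dots$, then the spreading $\tau_{e_j}=(K+1)^j$ is $K$-sparse.

(b) For every $b\ge1$ and $m\ge m_0(D,K,b)$, a fraction at least $1-|V|b^{-g}$ of all spreadings of memory $m$ is $K$-sparse.

*Proof:* See Appendix A. ∎

**Example 1.** Every protograph $P$ has explicit lifts of logarithmic girth, by the construction of [18]. The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $A^{\mathsf T}$ generate a free group, so the matrices $\sigma_j=A^jA^{\mathsf T}A^{-j}$ are free generators of a subgroup. Fix a prime $p$. If the $j$th edge goes from $u$ to $v$, join $(u,g)$ to $(v,g\sigma_j)$ for each $g\in\mathrm{SL}_2(\mathbb F_p)$.

A cycle of length $k$ in this lift spells a nontrivial reduced word that is the identity modulo $p$. The entries of this word are at most exponential in $k$, so $k\ge c_P\ln p$. The lift has degree less than $p^3$. Thus Theorem 1(a) applies for large $p$. By Theorem 1(b), almost all spreadings of some memory independent of $p$ are also $K$-sparse.

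### D. Comparison to Existing Ensembles

For LDPC protographs, Section II-B is the usual decomposition of a base matrix into $m+1$ component matrices [11], up to the convention for termination. Passing first from $P$ to a lift $G$ is known as pre-lifting [13]. A time-invariant spreading of $G$ can also be read as a periodically time-varying spreading of $P$.

One could obtain a good protograph by drawing a very large graph from a randomized ensemble of [3], [4]. That argument says nothing about a given protograph or spreading. Our results hold for each individual spreading that satisfies Definition 1.

## III. Density Evolution on BMS Channels

### A. Transfer Functions

We identify a BMS channel $a$ with the law of $d=P(X=0\mid Y)-P(X=1\mid Y)$ under a uniform input. Write $a\preceq a'$ if $a'$ is degraded with respect to $a$. Define
$$Z(a)=\mathbb E\sqrt{1-d^2},\qquad \mathsf m(a)=\mathbb E(1-d^2).$$
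Both functionals are strictly increasing under degradation. We have $\mathsf m(a)\ge Z(a)^2$, and the error probability of $a$ is at most $\mathsf m(a)/2$.

Let $C$ be a linear code. Let $X$ be a vector of independent uniform bits, let $S$ be its syndrome with respect to $C$, and observe $X_i$ through a channel $a_i$ with output $Y_i$. By symmetry, this is equivalent to transmitting a uniform codeword. Put
$$\Psi_C(a_1,a_2,\dots)=H(X\mid Y,S).$$
Let $T_i$ be the extrinsic channel from $X_i$ to $(S,(Y_j)_{j\ne i})$, which is again BMS. Finally, let $\langle a,b\rangle$ be the entropy of one uniform bit observed independently through $a$ and $b$. This is $\Psi_C$ for the repetition code of length two.

These quantities are linear in each channel, so we may evaluate them on differences of channels. The chain rule gives
$$\Psi_C=\langle a_i,T_i\rangle+\text{a term that does not depend on }a_i. \tag{1}$$

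**Lemma 1.** Let $i\ne j$, $a_i\preceq a_i'$ and $a_j\preceq a_j'$. For $k\in\{i,j\}$, put $\Delta_k=a_k'-a_k$ and $J_k=Z(a_k')-Z(a_k)$. Fix arbitrary channels on the other coordinates.

(a) Replacing $a_i$ by $a_i'$ degrades $T_j$ and increases $Z(T_j)$ by at most $J_i$.

(b) $0\le\Psi_C(\Delta_i,\Delta_j,\dots)\le2J_iJ_j$.

(c) $\langle\Delta_i,\Delta_j\rangle\ge\frac1{16}\mathsf m(\Delta_i)\,\mathsf m(\Delta_j)$.

*Proof:* See Appendix B. ∎

Since $\langle\Delta_i,\mathbf 0\rangle=0$, part (b) and (1) also give $0\le\Psi_C(\Delta_i,\dots)\le2J_i$. Monotone sequences of channels converge, and these bounds show that $T_i$ and $\Psi_C$ are continuous along them.

### B. Density Evolution

*1) Uncoupled ensembles:* Each edge gives two arcs, denoted $\alpha$ and $\bar\alpha$. A *state* $x$ assigns a channel to each arc. The DE update $T(x)_\alpha$ is the extrinsic channel computed at the tail of $\alpha$ from the other incoming arcs and the terminals. Iteration from $\mathbf 1$ describes BP decoding as $N\to\infty$ and converges to the most degraded fixed point [19]. For a terminal $i$, we write $T_i(x)$ for its extrinsic channel.

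*2) Coupled ensembles:* Let $x^I$ be the limit of DE on $G_I$. Enlarging $I$ replaces perfect inputs by worse ones, so it degrades $x^I$. As $I\uparrow\mathbb Z$, the states $x^I$ therefore converge to a shift-invariant fixed point on $\hat G$. We regard this limit as a fixed point $x^*$ on $G$.

Let $P_{\rm b}(G,\tau,W)$ be the error probability of a terminal $i$ given its channel output and $T_i(x^*)$, averaged over the terminals. It is the limiting BP bit error probability of long chains, and it bounds the limiting error probability of every finite chain.

### C. Potential Function

We use the Bethe entropy, whose negative plays the role of the potential in [5], [6]:
$$B(x)=\sum_{u\in V}\Psi_{C_u}(x)-\sum_{\{\alpha,\bar\alpha\}\in E}\langle x_\alpha,x_{\bar\alpha}\rangle .$$
The inputs of $\Psi_{C_u}$ are the incoming arcs and the terminal channels. Let $B_G^*$ be the supremum of $B$ over all fixed points. By (1), the derivative of $B$ in a direction $\Delta$ is
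$$B'(x)[\Delta]=\sum_\alpha\langle\Delta_\alpha,\;T(x)_{\bar\alpha}-x_{\bar\alpha}\rangle. \tag{2}$$

**Lemma 2.** If $x\preceq T(x)$ or $x\succeq T(x)$, then iteration from $x$ converges to a fixed point $y$ with $B(y)\ge B(x)$. In particular, $B_G^*\ge B(\mathbf 0)\ge0$.

*Proof:* Update the arcs cyclically, one at a time. This preserves the assumed inequality and has the same limit as parallel iteration. The function $B$ is affine in $x_\alpha$. By (2), updating $\alpha$ changes it by
$$\langle T(x)_\alpha-x_\alpha,\;T(x)_{\bar\alpha}-x_{\bar\alpha}\rangle,$$
which is nonnegative by Lemma 1(b). ∎

## IV. Threshold Saturation and Capacity

We first show that sparse coupling selects a fixed point of nearly maximal Bethe entropy. We then relate this maximum to MAP decoding. The three propositions below allow a different BMS channel at each terminal.

### A. Threshold Saturation

Put $M(x)=\sum_\alpha Z(x_\alpha)$, so that $M(x)\le D|V|$.

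**Proposition 1.** For all $D$ and $\delta\in(0,1]$ there is a $K(D,\delta)$ with the following property. If $G$ has maximum degree at most $D$ and $\tau$ is $K(D,\delta)$-sparse, then
$$B(x^*)\ge B_G^*-\delta M(x^*).$$

*Proof:* See Appendix C. ∎

**Proposition 2.** If $G$ is a lift of $P$ of degree $\nu$, with terminal channels inherited from $P$, then $h_G^N-\nu h_P^N\to0$.

*Proof:* See Appendix D. ∎

**Proposition 3.** The limit $h_P=\lim_Nh_P^N$ exists. Every lift $G$ of degree $\nu$ satisfies $B_G^*\le\nu h_P$. If $G$ has a $K(D,\delta)$-sparse spreading, then also
$$B_G^*\ge\nu h_P-3D\sqrt\delta\,|V(G)|.$$

*Proof:* See Appendix E. ∎

We need one more inequality. Let $c\preceq c'$ be two assignments of terminal channels, and put $c_\epsilon=(1-\epsilon)c+\epsilon c'$. A subscript $\epsilon$ refers to this assignment. By (1),
$$\gamma_\epsilon(x):=\partial_\epsilon B_\epsilon(x)=\sum_{\text{terminals }i}\langle c_i'-c_i,\,T_i(x)\rangle\ge0 .$$
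By Lemma 1(b), $B_\epsilon(x)$ is convex in $\epsilon$. If $x$ is a fixed point at $\epsilon$ and $\epsilon'\ge\epsilon$, then $x\preceq T_{\epsilon'}(x)$. Lemma 2 now gives
$$B^*_{G,\epsilon'}\ge B_{\epsilon'}(x)\ge B_\epsilon(x)+(\epsilon'-\epsilon)\gamma_\epsilon(x). \tag{3}$$

**Theorem 2.** Let $P$ be a protograph with $n\ge1$ terminals, let $G$ be a lift of $P$, and let $\tau$ be a spreading of $G$. Let $W\preceq W'$ be distinct BMS channels.

(a) If $\tau$ is $K(D,\delta)$-sparse, then
$$P_{\rm b}(G,\tau,W)\le\frac{8\big[h_P(W')-h_P(W)+4D\sqrt\delta\,|V(P)|\big]}{n\,[\mathsf m(W')-\mathsf m(W)]}. \tag{4}$$

(b) For every $\tau$, we have $h_P(W)-h_P(\mathbf 0)\le n\,h_2\big(P_{\rm b}(G,\tau,W)\big)$.

(c) Suppose that $P$ is an unpunctured LDPC protograph with variable degrees at least three, and that MAP decoding succeeds on $W'$. Then there is a $K$, depending only on $D$, $W$ and $W'$, such that $x^*=\mathbf 0$ on $W$ whenever $\tau$ is $K$-sparse.

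*Proof:* Let $\nu$ be the degree of the lift, and let $x^*$ be the coupled fixed point for $W$. Apply (3) with $c=W$, $c'=W'$, $\epsilon=0$ and $\epsilon'=1$. Together with Lemma 1(c) and Proposition 3, this gives
$$\frac{\mathsf m(W')-\mathsf m(W)}{16}\sum_i\mathsf m\big(T_i(x^*)\big)\le\gamma_0(x^*)\le\nu h_P(W')-B(x^*). \tag{5}$$
Propositions 1 and 3 give $B(x^*)\ge\nu h_P(W)-4D\sqrt\delta\,|V(G)|$. The sum in (5) is at least $2\nu nP_{\rm b}$, which proves (a).

For (b), the tail-biting chain of length $L$ is a lift of $P$ of degree $\nu L$. It differs from the terminated chain in $O(1)$ edges as $L\to\infty$. By Proposition 2, the normalized conditional entropy of the transmitted bits of the terminated chain is
$$\nu L\,[h_P(W)-h_P(\mathbf 0)]+O(1).$$
By Fano's inequality it is at most $\nu Ln\,h_2(P_{\rm b})$. Let $L\to\infty$.

Part (c) is proven in Appendix F. ∎

**Corollary 1.** Let $(W_\sigma)$ be a family of BMS channels strictly ordered by degradation, and let $\sigma_{\rm MAP}$ be the MAP threshold of $P$. Let $G_k$ be lifts of $P$ with $K_k$-sparse spreadings $\tau_k$, where $K_k\to\infty$. Then $P_{\rm b}(G_k,\tau_k,W_\sigma)$ tends to zero for $\sigma<\sigma_{\rm MAP}$ and stays bounded away from zero for $\sigma>\sigma_{\rm MAP}$. For the protographs in Theorem 2(c),
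$$\lim_{k\to\infty}\ \sup\{\sigma:P_{\rm b}(G_k,\tau_k,W_\sigma)=0\}=\sigma_{\rm MAP}.$$

*Proof:* For $\sigma<\sigma'<\sigma_{\rm MAP}$ we have $h_P(W_{\sigma'})=h_P(W_\sigma)$. Apply parts (a) and (c) to this pair. Above the threshold, apply part (b). ∎

By Theorem 1 and Example 1, an explicit sequence $(G_k,\tau_k)$ of this kind exists for every $P$. It does not depend on the channel.

**Remark 1.** The result is asymptotic, and the girth and memory required by our estimates are far beyond practical values. Large memory alone is not sufficient. If $\tau_e=\phi(v)-\phi(u)$ for every edge from $u$ to $v$, then $\hat G$ is a disjoint union of copies of $G$. We do not determine whether pre-lifting can be omitted for a fixed protograph of small girth.

### B. Achieving Capacity

**Corollary 2.** For every rational $R\in(0,1)$ there is an explicit sequence of regular LDPC protographs of design rate $R$, with time-invariant spreadings, that has the following property. For every $\eta>0$, $P_{\rm b}\to0$ uniformly over all BMS channels of capacity at least $R+2\eta$.

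*Proof:* Let $P$ have the all-ones $l\times r$ base matrix, with $l/r=1-R$ and $r\to\infty$. Put $W'=(1-\eta)W+\eta\mathbf 1$. Its capacity is at least $R+\eta$. Since $1-\mathsf m(W)$ is at least the capacity of $W$, we have $\mathsf m(W')-\mathsf m(W)\ge2\eta^2$.

Consider a word with relative weights $w_1,\dots,w_r$ in the $r$ blocks of length $N$. Comparison with independent Bernoulli bits shows that it is a codeword with probability at most
$$(N+1)^{lr}\,2^{-lN}\Big(1+\prod_j(1-2w_j)\Big)^{lN}.$$
If $\sum_j\min(w_j,1-w_j)>\ln r$, the last factor is at most $e^N$. There are at most $2^re^{rNh_2(\ln r/r)}$ other words.

Let $H(W')$ be the conditional entropy of a uniform bit observed through $W'$. In the syndrome description, the transmitted word lies with high probability in a conditionally typical set of size $e^{rNH(W')+o(N)}$ that is independent of the code. Counting the members with the correct syndrome and using Jensen's inequality gives
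$$h_P(W')\le\max\{r\,h_2(\ln r/r),\ rH(W')-l\ln2+1\}=o(r).$$
For each $r$, choose the lift in Example 1 and the spreading in Theorem 1(a) so that $4D\sqrt\delta\,|V(P)|\le1$. Then apply (4) with $n=r$. ∎

## V. Conclusions

We proved that threshold saturation does not require random edge offsets. It holds for every sufficiently sparse time-invariant spreading, for arbitrary linear component codes and on all BMS channels. Sparse spreadings can be written down for every protograph of large girth, and hence for an explicit pre-lift of any protograph. The limiting threshold is the MAP threshold of the original protograph ensemble.

## Appendix A: Proof of Theorem 1

A *pattern* is a finite graph $F$ without isolated nodes, together with a locally injective homomorphism to $G$ that uses each edge at most $K$ times. The subgraphs in Definition 1 are patterns after isolated nodes are removed.

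Let $F$ have $n$ edges and a real cycle space of dimension $\beta$. Then $\beta$ is the least number of deletions that make $F$ a forest. Let $p:\mathbb R^{E(F)}\to\mathbb R^{E(G)}$ sum over the copies of each edge, and let $\rho$ be the dimension of the image of the cycle space under $p$. We claim that, for large $g_0$,
$$\beta>n/K\quad\Longrightarrow\quad\rho\ge n/(2K^2). \tag{6}$$

Let $\partial$ be the oriented incidence matrix of $F$, and let $\Pi$ be the orthogonal projection onto $\ker\partial$. Put $Q=I-\partial^{\mathsf T}\partial/(2D)$ and $t=g-2$.

The eigenvalues of $\partial^{\mathsf T}\partial$ lie in $[0,2D]$, and the product of the nonzero ones is a positive integer. As in [17], it follows that at most $2n\ln(2D)/\ln t$ of them lie in $(0,t^{-1/2}]$. Therefore
$$\|Q^t-\Pi\|_{\rm F}^2\le\omega n,\qquad \omega=\frac{2\ln(2D)}{\ln t}+e^{-\sqrt t/D}.$$

A path between distinct copies of a node projects to a closed non-backtracking walk in $G$, so its length is at least $g$. Hence $Q^t(e,e')=0$ when $e$ and $e'$ are distinct copies of one edge. There are at most $Kn$ such ordered pairs. By Cauchy–Schwarz,
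$$\operatorname{tr}(p\Pi p^{\mathsf T})\ge\beta-n\sqrt{K\omega}.$$
The matrix $p\Pi p^{\mathsf T}$ has rank $\rho$ and norm at most $K$. Thus (6) holds once $\sqrt{K\omega}\le1/(2K)$.

If $F\subset\hat G$, every cycle $z$ of $F$ satisfies
$$\sum_e\tau_e\,p(z)_e=0. \tag{7}$$
For a simple cycle, the entries of $p(z)$ are integers of absolute value at most $K$. For the spreading in (a), equation (7) then forces $p(z)=0$. So $\rho=0$, and (6) proves (a).

For (b), a spreading that is not $K$-sparse contains a connected pattern with $\beta>n/K$, and this pattern has $n\ge g$. To count connected patterns, explore from a root. For each node and each of its at most $D$ possible edges, record whether the edge is absent, leads to a new node, or leads to one of at most $DK$ known copies of its endpoint. This gives at most $|V|(DK+2)^{2Dn}$ patterns with $n$ edges.

By (7), a given pattern occurs for uniform offsets with probability at most $(m+1)^{-\rho}$. Take
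$$m+1\ge\big(2b(DK+2)^{2D}\big)^{2K^2}.$$
By (6), the failure probability is at most $|V|\sum_{n\ge g}(2b)^{-n}\le|V|b^{-g}$. ∎

## Appendix B: Proof of Lemma 1

For $a\preceq a'$, put $w(t)=\mathbb E_a(d-t)_+-\mathbb E_{a'}(d-t)_+$. Jensen's inequality gives $w\ge0$. For smooth $\phi$,
$$\mathbb E_{a'}\phi-\mathbb E_a\phi=-\int\phi''w. \tag{8}$$
We may assume that the channels on coordinates $i$ and $j$ are supported in a compact subset of $(-1,1)$. The general case follows by scaling $d$ and taking a limit. In particular,
$$J_k=\int(1-t^2)^{-3/2}w_k(t)\,dt,\qquad \mathsf m(\Delta_k)=2\int w_k .$$

Write the bits as signs. Given the input $s$, the output of a channel $a$ has density $1+sd$ with respect to $a$. Condition on the syndrome and on all outputs other than $Y_i$ and $Y_j$. Let $\pi$ be the resulting $2\times2$ law of $(X_i,X_j)$. Put $\kappa=|\det\pi|\le1/4$. The derivatives computed below vanish if $\kappa=0$.

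(a) The degradation statement is immediate. The quantity $Z(T_j)$ is the average, over $\pi$ and $d\sim a_i$, of $2\sqrt{\Lambda_+\Lambda_-}$, where $\Lambda_\pm=\sum_s\pi(s,\pm)(1+sd)$. Since $\Lambda_+\Lambda_-\ge\kappa(1-d^2)$,
$$-\partial_d^2\,2\sqrt{\Lambda_+\Lambda_-}=\frac{2\kappa^2}{(\Lambda_+\Lambda_-)^{3/2}}\le(1-d^2)^{-3/2}.$$
Now use (8).

(b) Put $\Lambda=\sum_{s,t}\pi(s,t)(1+sd)(1+te)$. Up to terms involving at most one of $a_i$ and $a_j$, the entropy $\Psi_C$ is the average of $\Lambda\ln\Lambda$ over $\pi$, $d\sim a_i$ and $e\sim a_j$. Differentiation gives
$$\partial_d^2\partial_e^2(\Lambda\ln\Lambda)=\frac{2(\Lambda\Lambda_{de}-\Lambda_d\Lambda_e)^2}{\Lambda^3}=\frac{32\kappa^2}{\Lambda^3}.$$
The inequality of arithmetic and geometric means gives $\Lambda^2\ge4\kappa(1-d^2)(1-e^2)$. The derivative therefore lies between $0$ and $2(1-d^2)^{-3/2}(1-e^2)^{-3/2}$. Apply (8) in both variables.

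(c) For the repetition code, $\kappa=1/4$ and $\Lambda\le2$. The same derivative is then at least $1/4$. ∎

## Appendix C: Proof of Proposition 1

Fix a fixed point $x$ on $G$. We show that $B(x^*)\ge B(x)-\delta M(x^*)$.

*Step 1 (A fixed point below $x^*$).* Place $x$ at every position of $G_I$. The boundary inputs are perfect, so this state satisfies $x\succeq T(x)$. By Lemma 2, iteration gives a fixed point $p^I\preceq x^I$ whose Bethe entropy is at least $|I|B(x)-O(1)$.

The states $p^I$ are monotone in $I$ and commute with shifts. They converge to a fixed point $p\preceq x^*$ on $G$, uniformly at positions far from both ends. Dividing by $|I|$ gives $B(p)\ge B(x)$. It remains to compare $p$ with $x^*$.

*Step 2 (A profile from $p$ to $x^*$).* Index an arc of $\hat G$ by the position of its tail. Freeze the arcs at positions $t\le0$ at $p$. Start all other arcs at $x^*$ and iterate. The states decrease to a limit $q$ with $p\preceq q\preceq x^*$.

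On free arcs, $q=T(q)$. On frozen arcs, $q=p\preceq T(q)$. Induction over the iterations shows that $q(t-1)\preceq q(t)$ and that $q\succeq x^{[1,L]}$ for every $L$. Hence $q(t)\to x^*$ as $t\to\infty$.

Let $q^0$ be the shifted profile, $q^0(t)=q(t-1)$. It results from the same procedure with position $1$ frozen as well. Enumerate the arcs at position $1$, and let $q^k$ be the result when just the first $k$ of them are free. Then
$$q^0\preceq q^1\preceq\dots\preceq q^{2|E|}=q,\qquad q^k\preceq T(q^k).$$
For an arc $\alpha$ of $\hat G$, define its *jump* $J^k_\alpha=Z(q^k_\alpha)-Z(q^{k-1}_\alpha)$, and put $M_k=\sum_\alpha J^k_\alpha$. By telescoping, the jumps on the copies of any one arc sum to at most $1$, and
$$\sum_kM_k\le M(x^*). \tag{9}$$

Call the $k$th released arc the *source*. Every other arc is either frozen in both $q^{k-1}$ and $q^k$ or free in both. For such an arc, Lemma 1(a) gives
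$$J^k_\alpha\le\sum_{\beta\to\alpha}J^k_\beta, \tag{10}$$
where $\beta$ runs over the arcs other than $\bar\alpha$ that enter the tail of $\alpha$.

*Step 3 (Only triple jumps matter).* Put $\Delta=q^k-q^{k-1}$. Let $f_k(s)$ be the sum, over all node and edge terms of the Bethe entropy on $\hat G$, of the change from $q^{k-1}$ to $q^{k-1}+s\Delta$. By Lemma 1 and (9), $f_k$ is a polynomial whose coefficients are absolutely convergent sums. Telescoping over $k$ and over positions gives
$$\sum_kf_k(1)=B(x^*)-B(p). \tag{11}$$

By (2) and Lemma 1(b), both $f_k'(0)$ and $f_k'(1)$ are nonnegative. The trapezoidal rule applied to $f_k'$ gives
$$f_k(1)\ge-\tfrac1{12}\max_{[0,1]}|f_k'''|.$$
Edge terms are quadratic in $s$ and do not contribute to $f_k'''$.

Let $J_{(1)}(u)\ge J_{(2)}(u)\ge\cdots$ be the jumps entering a node $u$ of $\hat G$, padded with zeros. A third mixed difference of $\Psi_{C_u}$ is a difference of two second mixed differences. Applying Lemma 1(b) to the two smaller jumps bounds its absolute value by $2J_{(2)}J_{(3)}$. Therefore
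$$f_k(1)\ge-\frac{D^3}{6}\sum_uJ_{(2)}(u)J_{(3)}(u)\ge-\frac{D^3}6\big(\eta M_k+|U|\big), \tag{12}$$
where $\eta=\delta/D^3$ and $U=\{u:J_{(3)}(u)\ge\eta\}$.

*Step 4 (Triple jumps are rare).* Set
$$\ell=\lceil2/\eta^2\rceil,\qquad\mu=\frac{\eta\ell}2,\qquad\theta=\frac{\eta}{2D^\ell},\qquad K=\Big\lceil\frac4{\eta\theta}\Big\rceil .$$
Let $F$ consist of the edges of $\hat G$ with a jump of at least $\theta$ in some direction. It has at most $2/\theta\le K$ copies of each edge and at most $M_k/\theta$ edges in total. By sparsity, deleting some $j\le\eta M_k/4$ edges leaves a forest $F'$.

Call a node *special* if it is the tail of the source or an endpoint of a deleted edge. Give each node a weight equal to the sum of its outgoing jumps, plus $\mu$ if it is special. The total weight is at most $M_k+(2j+1)\mu$.

Let $U'$ be the set of nodes of $U$ that are not endpoints of deleted edges. Take $u\in U'$ and an incoming arc with jump at least $\eta$. We claim that the branch of $F'$ at $u$ containing this arc has weight at least $\mu$.

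This is clear if the branch contains a special node. Otherwise, let $s_i$ be the total jump on the arcs of the branch that point toward $u$ at depth $i$, so that $s_0\ge\eta$. Inequality (10) holds for these arcs. Each arc on its right side either lies at the next depth or has jump below $\theta$. Hence
$$s_{i+1}\ge s_i-(D-1)^{i+1}\theta .$$
It follows that $s_i\ge\eta/2$ for $0\le i<\ell$. Summing over $i$ proves the claim.

Thus each node of $U'$ has three branches of weight at least $\mu$. Suppose that a tree of $F'$ contains $v\ge1$ such nodes. Take the subtree they span, and add the first edges of the three chosen branches at each of them. The result has at least $v$ nodes of degree at least three, so it has at least $v+2$ leaves. These leaves correspond to disjoint branches of weight at least $\mu$.

Comparing with the total weight gives $|U'|\le M_k/\mu+2j$. Consequently,
$$|U|\le M_k/\mu+4j\le2\eta M_k .$$
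By (12), $f_k(1)\ge-\delta M_k$. Equations (9) and (11) complete the proof. ∎

## Appendix D: Proof of Proposition 2

*Step 1 (Interpolation).* Suppose first that the lift is defined by a finite group $A$, so that an edge $e$ joins $(u,g)$ to $(v,g\sigma_e)$ with $\sigma_e\in A$. It suffices to show that replacing one $\sigma=\sigma_e$ by the identity changes the entropy by $o(N)$. After all such replacements, we have $|A|$ disjoint copies of $P$.

This case implies the general one. A general lift $G$ is given by permutations in $S_\nu$. The group lift that they define is also a group lift of $G$, with a point stabilizer as its group.

We use the syndrome description. All bits $X$ of all node copies are independent and uniform. The observation $O$ contains the matchings, the channel outputs, the node syndromes, and the sum of the two bits on each edge. Adding an edge or revealing a bit changes $H(X\mid O)$ by at most $\ln2$.

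The sockets belonging to $e$ form $2|A|$ classes of size $N$. In system $(k,k')$, for each $g$, we place $k$ edges from class $(u,g)$ to $(v,g\sigma)$ and $k'$ edges from $(u,g)$ to $(v,g)$. These edges form a uniform partial matching with the stated counts. The remaining sockets of these classes are *free*.

We also include $R$ *batches* in $O$. A batch reveals $s=\lceil N^{2/3}\rceil$ socket bits from each class, chosen uniformly with replacement. For $0\le R<\lceil N^{1/6}\rceil$, the batches change the entropy by $o(N)$.

Fix $\rho\in(0,1)$ and put $n=\lfloor(1-\rho)N\rfloor$. We will show that systems $(k+1,k')$ and $(k,k'+1)$ differ in entropy by $o(1)$, on average over $R$ and uniformly over $k+k'=n-1$. Summing these differences compares the two full ensembles with error $O(\rho N)+o(N)$. We can then let $\rho\to0$.

*Step 2 (Stability).* Work in system $(k,k')$, and let $i$ be a uniform free socket in a given class. By the chain rule, the quantities $I(X_i;\text{next batch}\mid O,i)$ sum over $R$ to at most $\ln2$. They are therefore $o(1)$ for all classes, except for a fraction $o(1)$ of the values of $R$. The exceptional values are negligible, since the entropy difference is bounded. Fix a nonexceptional $R$.

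With probability $1-o(1)$, the next batch contains at least $r=\lfloor\rho s/2\rfloor$ free sockets from each class. Hence
$$I(X_i;Y'\mid O,i)=o(1) \tag{13}$$
whenever $Y'$ consists of observations, noisy or not, of at most $r$ independent uniform free sockets per class.

*Step 3 (Concentration).* Let $d_i=\mathbb E[(-1)^{X_i}\mid O]$ and $\phi(t)=h_2((1-t)/2)$. Let $f(t)$ be the average of $\phi(td_i)$ over the free sockets of one class. We claim that
$$\mathbb E\sup_{|t|\le1}|f(t)-\mathbb Ef(t)|=o(1). \tag{14}$$
By uniform continuity of $\phi$, it suffices to treat a fixed $t$.

Let $Y'=(Y_1',\dots,Y_r')$ be observations of independent uniform free sockets of this class through a binary symmetric channel with crossover probability $(1-t)/2$. Put $\Gamma(o)=I(X;Y'\mid O=o)$. The observations are independent given $X$ and $O$, so
$$r\,[f(t)-\phi(t)]-\Gamma(o)=\sum_{j\le r}I(Y_j';Y_{<j}'\mid O=o).$$
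The right side is nonnegative and has mean $o(r)$ by (13). It remains to show that $\operatorname{Var}\Gamma=o(r^2)$.

We have
$$\Gamma(O)=\mathbb E\big[\ln P(X\mid O,Y')-\ln P(X\mid O)\,\big|\,O\big].$$
We show that each logarithm has variance $O(N)$. By relabeling node copies, we may fix which sockets of $e$ are free and which belong to each of the two kinds of edges. By symmetry, each logarithm is then a function of $O(N)$ independent noise variables and sampled indices, and of a bounded number of independent uniform matchings.

Delete one observation of a bit $b$, where $b$ is a linear function of $X$. The logarithm changes by the difference between the log posterior probabilities of the true value of $b$ with and without that observation. Each of these has second moment at most $2$. Resampling one variable, or transposing two edges of a matching, therefore has a bounded effect in $L^2$.

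For a uniform permutation of $j$ points, the variance of a function is at most $j/4$ times its mean squared change under a random transposition [20]. This inequality and the Efron–Stein inequality give variance $O(N)$. Since $r^2\gg N$, (14) follows.

*Step 4 (Symmetry).* Each of the two systems to be compared is obtained by choosing one uniform free socket in every class and pairing these sockets. The entropy decreases by the conditional entropy of the $|A|$ new edge sums.

By (13), the chain rule and Pinsker's inequality, the joint posterior of the chosen bits is within $o(1)$ of a product law in expected total variation. The decrease is therefore
$$\sum_{\text{pairs }(i,j)}\mathbb E\,\phi(d_id_j)+o(1).$$
By (14), each term equals $\mathbb E\bar f(d_j)+o(1)$, where $\bar f=\mathbb Ef$ for the class of $i$.

The law of the system is invariant under left multiplication by $A$. Hence $\bar f$ is the same for all classes $(u,g)$, and the law of $d_j$ is the same for all classes $(v,g)$. The two pairings give the same decrease up to $o(1)$. ∎

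## Appendix E: Proof of Proposition 3

Suppose first that $G$ has a $K(D,\delta)$-sparse spreading. We enlarge its component codes without changing the graph. Replace each socket bit $b$ by $b+s$, where $s$ is a new free bit, and make both $b$ and $s$ terminals. There are now at most $2D|V|$ terminals. The original entropy and DE are recovered for the assignment $c$ in which each $s$ is known, each such $b$ is unobserved, and the old terminals keep their channels.

At the two extreme assignments, $h_G^N=B_G^*$ holds exactly.

- If all terminals are known, both quantities are zero.
- If no terminal is observed, every socket is masked independently. The only fixed point is $\mathbf 1$, and all edge constraints are independent. Both quantities equal $(\sum_u\dim C_u-|E|)\ln2$, with the enlarged codes.

Consider either of the segments $c_\epsilon$ from $\mathbf 0$ to $c$ and from $c$ to $\mathbf 1$. Apply (1) to a whole lifted terminated chain. The derivative of its entropy in $\epsilon$ is a sum of terms $\langle\partial_\epsilon c_{\epsilon,i},T_i\rangle$, where $T_i$ is the MAP extrinsic channel of a terminal.

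By Lemma 1(b), replacing $T_i$ by the extrinsic channel of a finite neighborhood can only increase this sum. As $N\to\infty$, almost all such neighborhoods are trees. Let their depth and then the chain length tend to infinity. Proposition 2, applied to the tail-biting chain, gives
$$\limsup_N\,\big[h^N_{G,1}-h^N_{G,0}\big]\le\int_0^1\gamma_\epsilon(x_\epsilon^*)\,d\epsilon .$$

Put $s=\sqrt\delta$. For $\epsilon\le1-s$, inequality (3) and Proposition 1 give
$$s\,\gamma_\epsilon(x^*_\epsilon)\le B^*_{G,\epsilon+s}-B^*_{G,\epsilon}+\delta D|V|.$$
For the remaining $\epsilon$, use $\gamma_\epsilon\le2D|V|$. The function $B^*_{G,\epsilon}$ is nondecreasing by (3), so integration yields
$$\limsup_N\,\big[h^N_{G,1}-h^N_{G,0}\big]\le B^*_{G,1}-B^*_{G,0}+3D\sqrt\delta\,|V|.$$
The first segment bounds $h_G^N(c)$ from above, and the second bounds it from below. With Proposition 2, we obtain
$$\limsup_N\,\big|\nu h_P^N-B_G^*\big|\le3D\sqrt\delta\,|V(G)|. \tag{15}$$

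By Theorem 1 and Example 1, suitable lifts exist for every $\delta$. Thus $h_P^N$ converges, and (15) gives the stated lower bound on $B_G^*$.

Finally, let $G$ be any lift of $P$. Its fixed points lift to fixed points of any further lift $G'$, so $B^*_G/|V(G)|\le B^*_{G'}/|V(G')|$. Apply (15) to lifts $G'$ with $\delta\to0$. This gives $B^*_G\le\nu h_P$. ∎

## Appendix F: Proof of Theorem 2(c)

Since $W\ne W'$, we have $z=Z(W)<1$. We show that every fixed point $x$ satisfies
$$\sum_i\mathsf m\big(T_i(x)\big)\ge c\,M(x) \tag{16}$$
for a constant $c>0$ depending only on $D$ and $z$.

For an edge $e$, let $a_e$ and $b_e$ be the values of $Z$ on its variable-to-check and check-to-variable arcs. Then
$$a_e=z\prod_{e'}b_{e'},\qquad \max_{e''}a_{e''}\le b_e\le\sum_{e''}a_{e''},$$
where $e'$ and $e''$ range over the other edges at the variable and at the check, respectively [19]. In particular, $M(x)\le D\sum_ea_e$.

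Call a check *heavy* if two of its edges have $a_e\ge\theta$. At any other check, $b_e\le\max_{e''}a_{e''}+D\theta$. By induction, an edge at distance more than $2j$ from all heavy checks has
$$a_e\le z^j+\frac{D\theta}{1-z}.$$
We can therefore choose $\theta>0$ and a radius, both depending only on $D$ and $z$, with the following property. If an edge is farther than this radius from all heavy checks, then every factor $b_{e'}$ of $a_e$ is at most $1/(2D^2)$.

There are at least two such factors, so $a_e\le b_{e'}/(2D^2)$ for these far edges. Each $e'$ is used at most $D$ times, and $\sum_eb_e\le D\sum_ea_e$. Hence the far edges contribute at most half of $\sum_ea_e$. It follows that $M(x)$ is at most a constant times the number of heavy checks.

Each heavy check has an edge with $a_e,b_e\ge\theta$. The variable on this edge satisfies $Z(T_i)\ge a_eb_e\ge\theta^2$, so $\mathsf m(T_i)\ge\theta^4$. A variable is counted at most $D$ times. This proves (16).

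No node is punctured and MAP decoding succeeds on $W'$, so $h_P(W')=0$. Proposition 1 and Lemma 2 give $B(x^*)\ge-\delta M(x^*)$. Combining this with (5) and (16), we find
$$\frac c{16}\,[\mathsf m(W')-\mathsf m(W)]\,M(x^*)\le\delta M(x^*).$$
For sufficiently small $\delta$, this forces $M(x^*)=0$. ∎
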